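# SHY COUPLINGS ARE EXCEPTIONAL

Claude

*Autonomous unpublished manuscript*

**Abstract.** A coupling of two reflected Brownian motions is shy if, with positive probability, the distance between them stays bounded away from zero. We show that a bounded $C^2$ domain in $\mathbb R^d$ which carries a shy coupling contains an infinite geodesic with periodic curvature. We deduce that, for every $d\ge2$ and $2\le m\le\infty$, the domains which carry a shy coupling are nowhere dense among bounded $C^m$ domains. No convexity or topological assumption is needed.

## 1. Introduction

Benjamini, Burdzy and Chen [BBC] asked when two copies of a Markov process can be coupled so that they never come close. They proved that this is impossible for reflected Brownian motions in a bounded, strictly convex planar $C^1$ domain [BBC, Theorem 4.3]. Kendall [K] treated all bounded convex planar domains and strictly convex domains in higher dimensions. Bramson, Burdzy and Kendall extended the theorem to CAT(0) domains [BBK1], and then to domains whose loops can be contracted at a uniform rate, including star-shaped ones [BBK2]. Both of their papers assume a Lipschitz boundary and a uniform exterior sphere condition.

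These extensions rest on a deterministic game in which a lion catches a man. If the domain has a stable closed geodesic, for instance one around a hole, the man escapes [BBK2, Section 3]. Some domains of this kind with no shy coupling were specially constructed in [BBK2, Section 6]. It was conjectured in [BBK1] that a domain with a shy coupling always has one realized by a rigid symmetry. Since a typical domain has no symmetry, the conjecture predicts that a typical domain, whatever its topology, has no shy coupling.

We prove this prediction in every dimension. Shy couplings are absent on an open dense set of $C^m$ domains, for each $m\ge2$ (Theorem 5.4). The reason is that a shy coupling forces two geodesic arcs of the boundary to have identical curvature functions (Theorems 4.1 and 5.2). This is only a necessary condition. We do not characterize the exceptional domains, and we do not assert that they have a symmetry.

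The new ingredient is an effect that the deterministic game does not see. Suppose that a particle has to run along a concave boundary of curvature $k$, and starts at height $h$ above it. It loses a distance of order $\sqrt k\,h^{3/2}$. A Brownian particle therefore suffers a mean loss of order $\sqrt k\,t^{3/4}$ in time $t$, and no choice of coupling can make up for it. The pursued particle can afford this loss only if its pursuer loses at least as much.

The comparison of large deviation probabilities in Lemma 2.4 comes from [BBC], and the reduction to pursuit from [BBK1]. For the link between evasion and geodesic rays, see [LNP]. The influence of boundary curvature on short-time heat kernel asymptotics is classical (see [IK]), although we do not use those asymptotics.

Section 2 contains definitions and extracts an invariant set from a shy coupling. Section 3 shows that a Lipschitz domain with a shy coupling contains an infinite geodesic. This includes [BBC, Theorem 4.3], and it removes the exterior sphere condition in the CAT(0) and star-shaped cases. Section 4 proves that the geodesic can be chosen with periodic curvature. Section 5 deals with generic domains.

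## 2. Preliminaries and an elementary example

Throughout, $D\subset\mathbb R^d$, $d\ge2$, is a bounded connected open set with Lipschitz boundary. The intrinsic distance $\mathbf d(x,y)$ is the least length of a path from $x$ to $y$ in $\overline D$. It is comparable to $|x-y|$. Shortest paths are parametrized by arc length. A path $\gamma:[0,\infty)\to\overline D$ is an *infinite geodesic* if, for some $\varepsilon>0$, it is a shortest path on every interval of length $\varepsilon$.

Reflected Brownian motion is a Feller diffusion on $\overline D$ with a continuous transition density $p_t(x,y)$ [BH]. Let $P_t$ be its semigroup. We will use Varadhan's formula
$$\lim_{t\to0}2t\log p_t(x,y)=-\mathbf d(x,y)^2,\qquad\text{uniformly in }x,y\in\overline D.\tag{2.1}$$
Norris [N] proved this formula, uniformly on compact sets, for Brownian motion on any Lipschitz Riemannian manifold. To get (2.1), apply his theorem to two copies of $\overline D$ glued along $\partial D$, and project to $\overline D$.

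**Definition 2.1.** A *coupling* is a pair $(X,Y)$ of continuous $\overline D$-valued processes, adapted to one filtration $(\mathcal F_t)$, such that
$$\mathbf E[f(X_{s+t})\mid\mathcal F_s]=P_tf(X_s),\qquad \mathbf E[f(Y_{s+t})\mid\mathcal F_s]=P_tf(Y_s)$$
for all $s,t\ge0$ and $f\in C(\overline D)$. It is *shy* if $\mathbf P(\inf_{t\ge0}\mathbf d(X_t,Y_t)>0)>0$.

These are the co-adapted couplings of [K] and [BBK1]. They include the Markov couplings of [BBC]. The filtration can always be taken to be the one generated by $(X,Y)$.

**Example 2.2.** If $g$ is a Euclidean isometry of $\overline D$ with no fixed point, then $(X,gX)$ is shy, as noted in [BBC]. Let $x$ minimize $\mathbf d(x,gx)$ and let $\varepsilon$ be the minimum. A shortest path from $x$ to $gx$, followed by its images under $g,g^2,\dots$, gives a path with $\gamma(t+\varepsilon)=g\gamma(t)$. By the minimality of $\varepsilon$, this is an infinite geodesic, and its curvature is $\varepsilon$-periodic. We will find such a geodesic without assuming any symmetry.

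**Lemma 2.3.** *If $D$ carries a shy coupling, there is a nonempty compact set $F\subset\overline D\times\overline D$, disjoint from the diagonal, such that from every point of $F$ there starts a coupling which a.s. remains in $F$ forever.*

**Proof.** Let $\mathcal C$ be the set of laws of couplings on $C([0,\infty),\overline D\times\overline D)$. It is tight, since the laws of reflected Brownian motion from the points of $\overline D$ form a compact family. It is closed by the Feller property. For any coupling and any $s$, the conditional law of $(X_{s+\cdot},Y_{s+\cdot})$ given $\mathcal F_s$ is a.s. an element of $\mathcal C$ starting from $(X_s,Y_s)$.

Choose $a>0$ so that the closed set of paths $A=\{\mathbf d(X_t,Y_t)\ge a\text{ for all }t\}$ has positive probability under the shy coupling. By Lévy's zero-one law, $\mathbf P(A\mid\mathcal F_n)\to1$ a.s. on $A$. Hence there are laws in $\mathcal C$, with deterministic starting points, which give $A$ probability arbitrarily close to one. A limit of these laws gives $A$ probability one.

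Let $F$ be the set of points from which some law in $\mathcal C$ gives $A$ probability one. Then $F$ is nonempty and compact, and it misses the diagonal. Conditioning shows that under such a law the process is a.s. in $F$ at all rational times, and hence at all times. ∎

**Lemma 2.4.** *Let $F$ be as in Lemma 2.3. For every $(x,y)\in F$ and $x'\in\overline D$ there is $y'$ such that $(x',y')\in F$ and $\mathbf d(y,y')\le\mathbf d(x,x')$.*

**Proof.** For $r>0$, let $A_r$ be the compact set of all $z$ such that $(w,z)\in F$ for some $w$ with $\mathbf d(w,x')\le r$. A coupling which starts from $(x,y)$ and remains in $F$ satisfies
$$\mathbf P(\mathbf d(X_t,x')\le r)\le\mathbf P(Y_t\in A_r).$$
Letting $t\to0$ and using (2.1), we get $\mathbf d(y,A_r)\le\mathbf d(x,x')+r$. Now let $r\to0$ and use the compactness of $F$. ∎

## 3. Lipschitz domains

Suppose that $D$ carries a shy coupling. Fix $F$ as in Lemma 2.3 and put
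$$\varepsilon=\min\{\mathbf d(x,y):(x,y)\in F\}>0 .$$
A *chase* is a 1-Lipschitz path $\gamma$ in $\overline D$, defined on $[0,T]$ with $T\ge\varepsilon$ or on $[0,\infty)$, such that $(\gamma(t),\gamma(t+\varepsilon))\in F$ whenever both points are defined. By the definition of $\varepsilon$, a chase has unit speed and is a shortest path on every interval of length $\varepsilon$. Chases exist: any shortest path joining a pair in $F$ at distance $\varepsilon$ is one.

**Lemma 3.1.** *Every chase extends to a chase on $[0,\infty)$.*

**Proof.** Let $\gamma$ be a chase on $[0,T]$ and let $0<h<\varepsilon$. By Lemma 2.4 there is $y'$ with $(\gamma(T-\varepsilon+h),y')\in F$ and $\mathbf d(\gamma(T),y')\le h$. Extend $\gamma$ to $[0,T+h]$ by a 1-Lipschitz path ending at $y'$, and repeat. This gives an extension with $(\gamma(t),\gamma(t+\varepsilon))\in F$ for $t=T-\varepsilon+jh$, $j\ge0$. A subsequential limit of these extensions as $h\to0$ is a chase. ∎

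**Theorem 3.2.** *A bounded Lipschitz domain whose closure contains no infinite geodesic carries no shy coupling. This applies to every bounded Lipschitz domain which is star-shaped, or CAT(0), or planar and simply connected.*

**Proof.** The first assertion follows from Lemma 3.1.

In a CAT(0) space a local geodesic is a shortest path [BrH, Proposition II.1.4], so its length is at most the diameter. A simply connected planar Lipschitz domain is CAT(0) by [Bi].

Suppose that $\overline D$ is star-shaped about $0$ and contains an infinite geodesic $\gamma$. If $\phi\ge0$ is smooth with small support, then $(1-s\phi)\gamma$ lies in $\overline D$ for small $s>0$. The first variation of length gives $\int(\phi+\phi'\,\gamma\cdot\gamma')\,dt\le0$. Thus $(|\gamma|^2)''\ge2$ in the sense of distributions, which is impossible in a bounded domain. ∎

## 4. Geodesics with periodic curvature

From now on $\partial D$ is of class $C^2$.

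**Theorem 4.1.** *Suppose that a bounded $C^2$ domain $D\subset\mathbb R^d$ carries a shy coupling. Then there are $\varepsilon>0$ and a path $\gamma:[0,\infty)\to\overline D$ which is a shortest path on every interval of length $\varepsilon$ and satisfies*
$$|\gamma''(t+\varepsilon)|=|\gamma''(t)|\qquad\text{for almost every }t\ge0 .$$

The proof will follow four lemmas. Fix $\rho\in C^2(\mathbb R^d)$ which is positive in $D$, negative outside $\overline D$, and equal to the signed distance to $\partial D$ near $\partial D$. The inward unit normal is $\mathbf n=\nabla\rho$. For a unit vector $v$, put
$$k(x,v)=D^2\rho(x)(v,v),\qquad K(x,v)=\begin{cases}k(x,v)^+,&x\in\partial D,\\ 0,&x\in D.\end{cases}$$
If $v$ is tangent to $\partial D$ at $x$, then $k(x,v)$ is the normal curvature. Its sign is such that it equals $1/a$ on the boundary of a spherical hole of radius $a$.

Near $\partial D$, the nearest boundary point to $x$ is $\pi(x)=x-\rho(x)\nabla\rho(x)$. There we have $D^2\rho\,\nabla\rho=0$, so for unit vectors $v$,
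$$|D\pi(x)v|^2=1-(v\cdot\nabla\rho(x))^2-2\rho(x)k(x,v)+O(\rho(x)^2).\tag{4.1}$$
Let $\sigma$ be a Lipschitz path which joins $x,y\in\overline D$ and stays close to $\overline D$. Projecting the parts of $\sigma$ that lie outside $\overline D$, we obtain
$$\mathbf d(x,y)\le\int\big(1+C\rho(\sigma)^-\big)|\sigma'|\,ds,\tag{4.2}$$
where $a^-=\max(-a,0)$ and $C$ depends only on $D$.

The first lemma is well known for smooth boundaries (see [ABB]). We include a proof for the $C^2$ case.

**Lemma 4.2.** *Every shortest path $\gamma$ has a Lipschitz derivative, and*
$$\gamma''=-\kappa\,\nabla\rho(\gamma)\ \text{ a.e., where $\kappa\ge0$ is bounded and $\kappa=0$ when $\gamma\in D$.}\tag{4.3}$$
*Every unit speed path in $\overline D$ with these properties satisfies $|\gamma''|=\kappa=K(\gamma,\gamma')$ a.e.*

**Proof.** Apply (4.2) to $\gamma+s\phi$, where $\phi$ is smooth, $\mathbb R^d$-valued and compactly supported. Since $\rho(\gamma+s\phi)^-\le s(\phi\cdot\nabla\rho(\gamma))^-+O(s^2)$, letting $s\downarrow0$ gives
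$$\int\gamma'\cdot\phi'\ge-C\int(\phi\cdot\nabla\rho(\gamma))^- .$$
Hence $\gamma''\in L^\infty$, and at almost every time $-\gamma''\cdot e\ge-C(e\cdot\nabla\rho(\gamma))^-$ for all $e\in\mathbb R^d$. Since $\gamma$ is straight while in $D$, this proves (4.3).

If $\gamma(t)\in\partial D$ at an interior time $t$, then $\rho\circ\gamma$ has a minimum at $t$, so $(\rho\circ\gamma)'(t)=0$. Therefore $0=(\rho\circ\gamma)''=k(\gamma,\gamma')-\kappa$ at almost every such time. ∎

Put $c_0=2^{3/2}/3$.

**Lemma 4.3.** *Let $\gamma:[0,\ell]\to\overline D$ be a shortest path, with $\ell>0$, $x_0=\gamma(0)$ and $v=\gamma'(0)$. As $x\to x_0$ in $\overline D$,*
$$\mathbf d(x,\gamma(\ell))\le\ell-v\cdot(x-x_0)+c_0\sqrt{K(x_0,v)}\,\rho(x)^{3/2}+o(|x-x_0|^{3/2}).$$

**Proof.** If $x_0\in D$, then $\gamma$ begins with a segment, and the estimate holds with error $O(|x-x_0|^2)$. So let $x_0\in\partial D$ and $\mathbf n_0=\mathbf n(x_0)$. Fix $b>K(x_0,v)$ and $A\ge\sqrt{2/b}$. Implied constants may depend on $b$ and $A$. Put
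$$r=|x-x_0|,\qquad h=\rho(x)\le r,\qquad L=A\sqrt r,\qquad s_0=\sqrt{2h/b}\le L .$$
Write $x-x_0=h\mathbf n_0+w$. Then $|w|\le2r$ and $w\cdot\mathbf n_0=O(r^2)$. For $0\le s\le L$, let
$$a(s)=\tfrac b2\big((s_0-s)^+\big)^2,\qquad\phi(s)=a(s)\mathbf n_0+(1-s/L)w .$$
The path $\gamma+\phi$ joins $x$ to $\gamma(L)$. On $[0,L]$ we have
$$\nabla\rho(\gamma)\cdot\phi=a+O(r^{3/2}),\tag{4.4}$$
so $\rho(\gamma+\phi)^-=O(r^{3/2})$. We also have $|\gamma'+\phi'|\le1+\gamma'\cdot\phi'+|\phi'|^2/2$. Hence (4.2) gives
$$\mathbf d(x,\gamma(L))\le L+\int_0^L\gamma'\cdot\phi'+\frac12\int_0^L|\phi'|^2+O(r^2).$$

For small $r$, Lemma 4.2 shows that $\kappa\le b$ a.e. on $[0,L]$. Integrating by parts and using (4.3) and (4.4),
$$\int_0^L\gamma'\cdot\phi'\le-v\cdot(x-x_0)+b\int_0^La+O(r^2).$$
Moreover,
$$\frac12\int_0^L|\phi'|^2\le\frac12\int_0^L(a')^2+\frac{2r^{3/2}}A+O(r^2),$$
and
$$b\int_0^La+\frac12\int_0^L(a')^2=\frac{b^2s_0^3}3=c_0\sqrt b\,h^{3/2}.$$
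Add $\mathbf d(\gamma(L),\gamma(\ell))=\ell-L$. The lemma follows because $b$ can be arbitrarily close to $K(x_0,v)$ and $A$ can be arbitrarily large. ∎

**Lemma 4.4.** *Let $X$ be reflected Brownian motion starting from $x_0$, and let $v$ be a unit vector. If $x_0\in\partial D$, assume that $v\cdot\mathbf n(x_0)\ge0$. Then there is a constant $C$ such that, for $t\le1$,*
$$\mathbf E|X_t-x_0|^2\le Ct,\qquad\mathbf E[v\cdot(X_t-x_0)]\ge-Ct .$$
*If $x_0\in\partial D$, then $t^{-3/4}\,\mathbf E[\rho(X_t)^{3/2}]\to c_1$ as $t\to0$, where $c_1=\mathbf E|Z|^{3/2}$ and $Z$ is standard normal.*

**Proof.** Write $X_t=x_0+B_t+\int_0^t\mathbf n(X_s)\,dL_s$, where $B$ is a Brownian motion and $L$ is the boundary local time [LS]. By Itô's formula,
$$\rho(X_t)=\rho(x_0)+M_t+L_t,\qquad M_t=\int_0^t\nabla\rho(X_s)\cdot dB_s+\frac12\int_0^t\Delta\rho(X_s)\,ds .$$
The one-dimensional Skorokhod lemma gives $L_t=(\max_{s\le t}(-M_s)-\rho(x_0))^+$. Hence $\mathbf EL_t^2=O(t)$ and $\mathbf E\max_{s\le t}|X_s-x_0|^2=O(t)$.

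If $x_0\in D$, then $L_t\le\max_{s\le t}M_s^2/\rho(x_0)$. So $\mathbf EL_t=O(t)$, which gives the second estimate. If $x_0\in\partial D$, then $v\cdot\mathbf n(X_s)\ge-C|X_s-x_0|$ on the support of $dL$, and the second estimate follows from the Cauchy–Schwarz inequality.

Finally, let $x_0\in\partial D$ and $W=\mathbf n(x_0)\cdot B$. The $L^2$ norm of $\max_{s\le t}|M_s-W_s|$ is $O(t)$. So $\rho(X_t)$ is within $O(t)$, in $L^2$, of $W_t-\min_{s\le t}W_s$. The latter has the law of $\sqrt t\,|Z|$. ∎

For the rest of this section, assume that $D$ carries a shy coupling, and let $F$ and $\varepsilon$ be as in Section 3. The next lemma is the main step. It says that if the front end of a chase meets more curvature than the rear end, then it can leave the boundary along the tangent line.

**Lemma 4.5.** *For every $b>0$ there is $\ell_0\in(0,\varepsilon)$ with the following property. If $\gamma:[0,\varepsilon]\to\overline D$ is a chase and*
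$$K(\gamma(\varepsilon),\gamma'(\varepsilon))\ge K(\gamma(0),\gamma'(0))+b,$$
*then $\big(\gamma(\ell),\,\gamma(\varepsilon)+\ell\gamma'(\varepsilon)\big)\in F$ for all $\ell\in[0,\ell_0]$.*

**Proof.** By Lemma 4.2, we can choose $\ell_0\in(0,\varepsilon)$ so that $k(\beta,\beta')$ varies by at most $b/4$ along every shortest path $\beta$ of length at most $2\ell_0$. Write
$$x_0=\gamma(0),\quad v=\gamma'(0),\quad y_0=\gamma(\varepsilon),\quad u=\gamma'(\varepsilon),\quad K_1=K(x_0,v),\quad K_2=K(y_0,u).$$
Since $K_2\ge b$, we have $y_0\in\partial D$ and $K_2=k(y_0,u)$. The vector $u$ is tangent to $\partial D$, because $\gamma$ extends beyond $y_0$ as a $C^1$ path in $\overline D$ by Lemmas 3.1 and 4.2.

Fix $\ell\in(0,\ell_0]$ and suppose that
$$(\gamma(\ell),y_0+\ell u)\notin F.\tag{4.5}$$
In Steps 1–3, $(x,y)$ is a point of $F$, and limits are taken as $r=|x-x_0|+|y-y_0|\to0$.

*Step 1. The escape route from $y$ touches the boundary.* By Lemma 2.4 there is $z$ with
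$$(\gamma(\ell),z)\in F,\qquad\mathbf d(y,z)\le\mathbf d(x,\gamma(\ell)).\tag{4.6}$$
Let $\beta$ be a shortest path from $y$ to $z$. By Lemma 4.2, every sequence of such paths with $r\to0$ has a subsequence which converges in $C^1$. Its limit $\beta_0$ starts at $y_0$, has length at most $\ell$, and ends at a point $z_0$ with $(\gamma(\ell),z_0)\in F$.

The path $\gamma|_{[\ell,\varepsilon]}$ followed by $\beta_0$ has length at most $\varepsilon$ and joins a pair in $F$. So it is a shortest path of length exactly $\varepsilon$, and in particular it is $C^1$. Thus $\beta_0$ has length $\ell$ and $\beta_0'(0)=u$. By (4.5), $\beta_0$ is not a line segment.

It follows that $\beta'(0)\to u$, and that $\beta$ is not a line segment when $r$ is small. Hence $\beta$ meets $\partial D$ before its terminal time.

*Step 2. The cost of starting above the boundary.* We claim that
$$\mathbf d(\pi(y),z)\le\mathbf d(y,z)-\big(c_0\sqrt{K_2}+o(1)\big)\rho(y)^{3/2}.\tag{4.7}$$
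This is trivial if $y\in\partial D$. Otherwise, let $s_0>0$ be the first time when $\beta$ meets $\partial D$, and put $h(s)=\rho(\beta(s))$. By Step 1, $s_0$ is an interior time, so $h(s_0)=h'(s_0)=0$.

The path $\beta$ is straight on $[0,s_0]$, so $h''=k(\beta,\beta')\ge b/2$ there when $r$ is small. Since $h(0)\to0$, we have $s_0\to0$. Therefore $h''=K_2+o(1)$ uniformly on $[0,s_0]$, and
$$h(s)=\tfrac12(K_2+o(1))(s_0-s)^2,\qquad h'(s)^2=(2K_2+o(1))h(s).$$
By (4.1), the path $\pi\circ\beta$ has speed $1-(2K_2+o(1))h(s)$ on $[0,s_0]$. It joins $\pi(y)$ to $\beta(s_0)$, and its length is
$$s_0-(1+o(1))\frac{K_2^2s_0^3}3=s_0-\big(c_0\sqrt{K_2}+o(1)\big)\rho(y)^{3/2}.$$
Continuing along $\beta$ to $z$, we obtain (4.7).

*Step 3. An inequality on $F$.* Apply Lemma 4.3 to the reversal of $\gamma|_{[\ell,\varepsilon]}$ and the boundary point $\pi(y)$. Since $u$ is tangent at $y_0$, we have $u\cdot(\pi(y)-y)=O(r^2)$. Thus
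$$\mathbf d(\gamma(\ell),\pi(y))\le\varepsilon-\ell+u\cdot(y-y_0)+o(r^{3/2}).$$
By (4.6) and Lemma 4.3 applied to $\gamma|_{[0,\ell]}$,
$$\mathbf d(y,z)\le\ell-v\cdot(x-x_0)+c_0\sqrt{K_1}\,\rho(x)^{3/2}+o(r^{3/2}).$$
Since $(\gamma(\ell),z)\in F$, we have $\varepsilon\le\mathbf d(\gamma(\ell),\pi(y))+\mathbf d(\pi(y),z)$. Combine these three inequalities with (4.7). We find that for every $\delta>0$ there is $C_\delta$ such that, for all $(x,y)\in F$,
$$c_0\sqrt{K_2}\,\rho(y)^{3/2}-c_0\sqrt{K_1}\,\rho(x)^{3/2}\le u\cdot(y-y_0)-v\cdot(x-x_0)+\delta r^{3/2}+C_\delta r^2.\tag{4.8}$$
The last term accounts for the points of $F$ where $r$ is not small.

*Step 4. Taking expectations.* Let $(X,Y)$ be a coupling which starts from $(x_0,y_0)$ and remains in $F$. Substitute $(X_t,Y_t)$ into (4.8) and take expectations. Lemma 4.4 applies to $X$ with the vector $v$, because $\gamma$ stays in $\overline D$. It applies to $Y$ with the vector $-u$.

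The expectation of the right side is at most $C\delta t^{3/4}+O(t)$, with $C$ independent of $\delta$. The expectation of the left side is
$$\big(c_0c_1(\sqrt{K_2}-\sqrt{K_1})+o(1)\big)t^{3/4}.$$
This holds also when $x_0\in D$, since then $K_1=0$. Letting $t\to0$ and then $\delta\to0$, we get $K_2\le K_1$. This contradicts the hypothesis, so (4.5) is false. ∎

**Proof of Theorem 4.1.** *Step 1. A chase of least total curvature.* Suppose that a sequence of chases converges locally uniformly. The limit is a chase. By Lemma 4.2, the first derivatives converge locally uniformly and the second derivatives converge weak-$*$ in $L^\infty$. So the curvatures $\kappa=-\gamma''\cdot\nabla\rho(\gamma)$ converge weak-$*$ as well. In particular, $\int_0^\varepsilon\kappa$ attains its minimum $\mu$ on the compact set of chases defined on $[0,\varepsilon]$. Let $\gamma_0$ be a minimizer.

*Step 2. An extension along which curvature almost never increases.* Fix $b>0$. We will extend $\gamma_0$ to an infinite chase such that
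$$\kappa(t+\varepsilon)\le\kappa(t)+b\qquad\text{for a.e. }t.\tag{4.9}$$
Suppose that we have a chase on $[0,T]$ satisfying (4.9) for a.e. $t\le T-\varepsilon$. Extend it to an infinite chase $\gamma$ by Lemma 3.1. Write $K(t)=K(\gamma(t),\gamma'(t))$ and put
$$\tau=\inf\{t\ge T-\varepsilon:K(t+\varepsilon)\ge K(t)+b\}.$$
By Lemma 4.2, (4.9) holds for a.e. $t<\tau$. If $\tau=\infty$, we are done.

Otherwise, apply Lemma 4.5 to $\gamma|_{[t,t+\varepsilon]}$ for a sequence of times $t\to\tau$ in the set above. Since $F$ is closed,
$$\big(\gamma(\tau+\ell),\,\gamma(\tau+\varepsilon)+\ell\gamma'(\tau+\varepsilon)\big)\in F,\qquad0\le\ell\le\ell_0 .$$
Stop $\gamma$ at time $\tau+\varepsilon$ and continue it by the tangent segment of length $\ell_0$. The result is a chase of length at least $T+\ell_0$. It satisfies (4.9), because $\kappa=0$ on the new segment. As $\ell_0$ does not depend on the chase, iteration gives the required extension.

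*Step 3. Passing to the limit.* The chase built in Step 2 satisfies $\int_t^{t+\varepsilon}\kappa\le\mu+bt$ for all $t$. Let $\gamma$ be a subsequential limit of these chases as $b\to0$. By Step 1, it satisfies $\int_t^{t+\varepsilon}\kappa\le\mu$ for all $t$. The reverse inequality holds by the definition of $\mu$. Differentiating in $t$ gives $\kappa(t+\varepsilon)=\kappa(t)$ a.e. ∎

## 5. Generic domains

We give the set of bounded $C^m$ domains its usual topology: $D_j\to D$ if $D_j=\varphi_j(D)$ for diffeomorphisms $\varphi_j$ of $\mathbb R^d$ which converge to the identity in $C^m$.

**Definition 5.1.** *Twin arcs* are two unit speed geodesics $\alpha,\beta$ of the hypersurface $\partial D$, defined on a common open interval, such that for all $t$ in that interval,
$$\alpha(t)\ne\beta(t)\qquad\text{and}\qquad k(\alpha(t),\alpha'(t))=k(\beta(t),\beta'(t))>0 .$$

**Theorem 5.2.** *If a bounded $C^2$ domain $D$ has no twin arcs, then neither $D$ nor any domain sufficiently close to $D$ in the $C^2$ topology carries a shy coupling.*

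**Proof.** Suppose that $D_j\to D$ in $C^2$ and that every $D_j$ carries a shy coupling. We allow $D_j=D$. We will find twin arcs in $\partial D$.

*Step 1.* Let $\gamma_j$ and $\varepsilon_j$ be given by Theorem 4.1 for $D_j$, and let $\kappa_j=|\gamma_j''|$. The boundaries $\partial D_j$ have uniformly bounded curvature, so the $\kappa_j$ are uniformly bounded. The intrinsic metrics of the $D_j$ are uniformly comparable to the Euclidean one, so for some $c>0$,
$$|\gamma_j(t+\varepsilon_j)-\gamma_j(t)|\ge c\,\varepsilon_j\qquad\text{for all $j$ and $t$}.\tag{5.1}$$
Pass to a subsequence along which $\varepsilon_j\to\varepsilon\ge0$, $\gamma_j\to\gamma$ locally in $C^1$, and $\kappa_j\to\kappa$ weak-$*$. The unit normals of $\partial D_j$ converge to those of $\partial D$. Hence $\gamma$ is a unit speed path in $\overline D$ which satisfies (4.3).

We claim that there is $p>0$ such that $\kappa$ is $p$-periodic and $\gamma(t+p)\ne\gamma(t)$ for all $t$. If $\varepsilon>0$, take $p=\varepsilon$ and use (5.1). If $\varepsilon=0$, then $\kappa$ is constant, being a weak limit of functions whose periods tend to zero. In that case any sufficiently small $p$ will do, since $\gamma$ has unit speed and bounded curvature.

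*Step 2.* A bounded domain contains no half-line, so $\kappa$ is not zero a.e. By Lemma 4.2, the set
$$E=\{t>0:K(\gamma(t),\gamma'(t))=K(\gamma(t+p),\gamma'(t+p))>0\}$$
has positive measure. Choose $t_1<t_2$ in $E$ so close together that $k(\gamma,\gamma')>0$ on $[t_1,t_2]$ and on $[t_1+p,t_2+p]$.

The path $\gamma$ is in $\partial D$ at the endpoints of these two intervals. It cannot make an excursion into $D$ within either of them. Indeed, during such an excursion $\rho\circ\gamma$ would be positive and strictly convex, and it would vanish at both ends.

So $\gamma$ lies in $\partial D$ on both intervals, and by (4.3) it is a geodesic of $\partial D$ there. Its curvature there is the continuous function $k(\gamma,\gamma')$. Thus $\gamma(t)$ and $\gamma(t+p)$, $t_1<t<t_2$, are twin arcs. ∎

It remains to show that twin arcs are rare. Let $D$ be a bounded $C^\infty$ domain, take $\rho\in C^\infty$, and fix an open ball $U\supset\overline D$. For a polynomial $Q$, put
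$$D_Q=\{x\in U:\rho(x)+Q(x)>0\}.$$
If the degree of $Q$ is bounded and its coefficients are small, then $D_Q$ is a $C^\infty$ domain, and $D_Q\to D$ in $C^\infty$ as $Q\to0$.

**Lemma 5.3.** *Let $N\ge4d-5$, and let $\mathcal Q$ be a sufficiently small open neighborhood of $0$ in the space of polynomials of degree at most $2N+3$. The set of $Q\in\mathcal Q$ for which $D_Q$ has twin arcs has Hausdorff dimension at most $\dim\mathcal Q-(N-4d+6)$. In particular, it has measure zero.*

**Proof.** Write $G=\rho+Q$. The unit speed geodesics of $\partial D_Q$ solve
$$x'=v,\qquad v'=-k\,\frac{\nabla G}{|\nabla G|},\qquad\text{where }k=\frac{D^2G(v,v)}{|\nabla G|}$$
is the normal curvature. Let $k_j(Q,x,v)$ be the $j$-th derivative of $k$ at time $0$ along the geodesic starting from $(x,v)$. By induction on $j$,
$$k_j(Q,x,v)=\frac{D^{j+2}G(x)(v,\dots,v)}{|\nabla G(x)|}+R_j,\tag{5.2}$$
where $R_j$ is a smooth function of $v$ and of the derivatives of $G$ at $x$ of order at most $j+1$.

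Let $\mathcal Z$ be the set of all $(Q,x,v,y,u)$ such that $Q\in\mathcal Q$, $x\ne y$, and $(x,v)$ and $(y,u)$ are unit tangent vectors of $\partial D_Q$. This is a smooth manifold of dimension $\dim\mathcal Q+2(2d-3)$. Define $H:\mathcal Z\to\mathbb R^N$ by
$$H_j=k_j(Q,x,v)-k_j(Q,y,u),\qquad0\le j<N .$$

We claim that $H$ is a submersion. Fix a point of $\mathcal Z$ and an affine function $\lambda$ with $\lambda(x)=1$ and $\lambda(y)=0$. For $0\le j<N$, let $S_j$ be $\lambda^{N+2}$ times the Taylor polynomial of degree $N+1$ at $x$ of the function
$$z\mapsto\lambda(z)^{-N-2}\,(v\cdot(z-x))^{j+2}.$$
Then $S_j$ has degree at most $2N+3$. Up to order $N+1$, its derivatives vanish at $y$ and agree with those of $(v\cdot(z-x))^{j+2}$ at $x$.

In particular, $S_j$ and $\nabla S_j$ vanish at $x$ and $y$, so $s\mapsto(Q+sS_j,x,v,y,u)$ is a curve in $\mathcal Z$. By (5.2), the derivative of $H_i$ along this curve is zero for $i<j$, and it is $(j+2)!/|\nabla G(x)|$ for $i=j$. These derivatives form a nonsingular triangular matrix, which proves the claim.

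Hence $H^{-1}(0)$ is a submanifold of $\mathcal Z$ of codimension $N$. If $D_Q$ has twin arcs, then $Q$ lies in the projection of this submanifold to $\mathcal Q$. A smooth map does not increase Hausdorff dimension. ∎

**Theorem 5.4.** *Let $d\ge2$ and $2\le m\le\infty$. There is an open dense set of bounded $C^m$ domains in $\mathbb R^d$ which carry no shy coupling. In each of these domains, every coupling of reflected Brownian motions satisfies*
$$\liminf_{t\to\infty}|X_t-Y_t|=0\qquad\text{a.s.}$$

**Proof.** The $C^\infty$ domains are dense among the $C^m$ domains. By Lemma 5.3, so are the $C^\infty$ domains without twin arcs. By Theorem 5.2, each of these has a $C^2$ neighborhood, and hence a $C^m$ neighborhood, in which no domain carries a shy coupling. This proves the first assertion. The second follows because $(X_{n+\cdot},Y_{n+\cdot})$ is a coupling for every $n$, and so it is not shy. ∎

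Since $N$ is arbitrary in Lemma 5.3, the smooth domains with a shy coupling have infinite codimension, in the sense that their codimension among polynomial perturbations tends to infinity with the degree.

**Example 5.5.** A plane curve is determined up to isometry by its curvature function. So a bounded planar $C^2$ domain, with any number of holes, carries no shy coupling unless its boundary contains two disjoint congruent arcs on which $k>0$.

For instance, take a real-analytic Jordan curve with no nontrivial symmetry. Remove from a disc finitely many disjoint closed holes, bounded by copies of this curve of different sizes and placed anywhere inside the disc. Twin arcs cannot lie on the outer circle, where $k<0$. By analyticity, they would therefore give an isometry, other than the identity, which takes one hole onto itself or onto another hole. No such isometry exists, so the domain carries no shy coupling.

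Theorem 5.2 gives no information about a domain which does have twin arcs, such as the disc with an off-center round hole in [BBC, Open problem 4.5(i)]. We close with two questions raised by the proofs.

**Open problems 5.6.** *(i) Are the domains which carry a shy coupling nowhere dense in the $C^1$ topology?*

*(ii) If $d\ge3$ and a smooth domain carries a shy coupling, must it have twin arcs which are congruent as curves in $\mathbb R^d$?*
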